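\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Hankel operators and a truncated projection]
{Hankel operators between Bergman spaces\\ via a truncated projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pau, Zhao, and Zhu proved that, for $1<p\le q<\infty$ and $\alpha,\beta>-1$, the Hankel operators
$H_f,H_{\bar f}:A^p_\alpha\to L^q_\beta$ on the unit ball are both bounded, or both compact, exactly when $f$
lies in a weighted BMO, or VMO, space in the Bergman metric. We give a short proof of both statements for all
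values of the parameters. It compares $H_f$ with the commutator of $f$ and a truncated Bergman projection,
and it needs no BMO decomposition, Carleson measure theorem, or $\bar\partial$-estimate.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Bn$ for the unit ball of $\C^n$, $v$ for its normalized volume, and $\rho(z)=1-|z|^2$. Each
$\alpha>-1$ determines a probability measure $dv_\alpha=c_\alpha\rho^\alpha\,dv$ and Lebesgue spaces
$L^p_\alpha=L^p(\Bn,dv_\alpha)$, with norms $\|\cdot\|_{p,\alpha}$. The holomorphic members of $L^p_\alpha$
form the Bergman space $A^p_\alpha$.

For $\beta>-1$ and $1<q<\infty$, the formula
$$P_\beta u(z)=\int_{\Bn}\frac{u(w)\,dv_\beta(w)}{(1-\langle z,w\rangle)^{n+1+\beta}}$$
defines a bounded projection of $L^q_\beta$ onto $A^q_\beta$ \cite[Theorem 2.11]{ZhuBn}. A symbol
$f\in L^q_\beta$ induces the Hankel operator
$$H^\beta_fg=fg-P_\beta(fg),\qquad g\in H^\infty.$$
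The space $H^\infty$ of bounded holomorphic functions is dense in $A^p_\alpha$. As usual, we call
$H^\beta_f:A^p_\alpha\to L^q_\beta$ bounded or compact when it has an extension with that property.

Axler \cite{Ax} settled the boundedness and compactness problems for conjugate holomorphic symbols on the
disk, and Janson \cite{J} and Wallst\'en \cite{Wall} studied such symbols with two different weights. Mean
oscillation in the Bergman metric was used to treat general symbols in \cite{Zhu-VMO,BBCZ,Zhu-Pac}. Pau, Zhao,
and Zhu \cite[Theorems 4.1 and 6.1]{PZZ} then determined when $H^\beta_f$ and $H^\beta_{\bar f}$ are both
bounded, or both compact, from $A^p_\alpha$ to $L^q_\beta$, for all $1<p\le q<\infty$ and $\alpha,\beta>-1$.

The harder half of their result is the upper bound for the operators. In \cite{PZZ} the symbol is split into
a part of bounded oscillation and a part with bounded averages. The first is estimated along geodesics, in two
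cases according to the sign of a parameter, and is then handled by an $L^p$--$L^q$ theorem for integral
operators. The second is handled by a Carleson measure theorem. Compactness requires a parallel theory of
vanishing oscillation. The same splitting is used for other weights in \cite{PPR} and, for non-holomorphic
symbols, in \cite{HLW}. A second method, which goes back to Luecking \cite{Lue} and also treats a single Hankel
operator, splits the symbol with a partition of unity and solves a $\bar\partial$-equation with estimates; see
\cite{Li,HL} and, for Fock spaces, \cite{HuV}.

Our purpose is to prove the theorems of Pau, Zhao, and Zhu (Theorems \ref{bounded} and \ref{compact} below)
without these tools. If the integral defining $P_\beta u(z)$ is restricted to a large Bergman ball about $z$,
the resulting operator is close to $P_\beta$ in norm, and it still reproduces holomorphic functions exactly,
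up to a constant factor. The truncation error can therefore be absorbed in $L^q_\beta$ before the symbol or
the space $A^p_\alpha$ is considered (Proposition \ref{key}). After that, values of $f$ are compared only at
points a bounded distance apart, and one inequality gives both boundedness and compactness. We assume only the
textbook facts stated above and in Section 2.

Several ingredients are known. Norm approximation of $P_\beta$ by operators supported near the diagonal comes
from work on Toeplitz algebras \cite{Sua,Hag}, and Hagger and Virtanen \cite{HaV} combined it with limit
operators to study compact Hankel operators with bounded symbols. Absorbing the error in an approximate
reproducing formula is familiar from atomic decomposition \cite{CR}. The covering argument of Section 3 is
standard. Our proof of necessity is a variant of the testing arguments in \cite{Lue,PZZ,HL}, and it uses the
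projection of a conjugate holomorphic function as in \cite[Proposition 4.3]{PZZ}. The contribution of this
note is Proposition \ref{key} and the proof of sufficiency based on it, for which we know of no earlier source.

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for a two-sided estimate. The constant $C$ may depend on
the dimension, exponents, weights, and radii, but never on functions or points.

\section{Preliminaries and the truncated projection}

Fix $1<q<\infty$ and $\beta>-1$ from now on, and let $q'=q/(q-1)$. The facts
\eqref{mob}--\eqref{growth} below are in \cite[Chapters 1 and 2]{ZhuBn}.

The involutive automorphism $\varphi_z$ of $\Bn$ that exchanges $0$ and $z$ satisfies
\begin{equation}\label{mob}
1-\langle z,\varphi_z(w)\rangle=\frac{\rho(z)}{1-\langle z,w\rangle},\qquad
\rho(\varphi_z(w))=\frac{\rho(z)\rho(w)}{|1-\langle z,w\rangle|^2}.
\end{equation}
Automorphisms preserve the Bergman distance $\tanh^{-1}|\varphi_z(w)|$ and the measure
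$d\tau=\rho^{-n-1}dv$. In particular, the $\tau$-measure of the Bergman ball
$D(z,r)=\{w:|\varphi_z(w)|<\tanh r\}$ is finite and does not depend on $z$. For $\alpha>-1$ and
$u\in L^1_\alpha$ we have the change of variables formula
\begin{equation}\label{cov}
\int_{\Bn}u\,dv_\alpha=\int_{\Bn}u(\varphi_z(w))
\left(\frac{\rho(z)}{|1-\langle z,w\rangle|^2}\right)^{n+1+\alpha}dv_\alpha(w).
\end{equation}
For each fixed $r>0$,
\begin{equation}\label{near}
\rho(w)\asymp\rho(z)\asymp|1-\langle z,w\rangle|,\qquad w\in D(z,r).
\end{equation}
We also use the Forelli--Rudin estimate
\begin{equation}\label{FR}
\int_{\Bn}\frac{\rho(w)^t\,dv(w)}{|1-\langle z,w\rangle|^{n+1+t+s}}\lesssim\rho(z)^{-s},\qquad t>-1,\ s>0,
\end{equation}
and the pointwise bound
\begin{equation}\label{growth}
|g(z)|\le\rho(z)^{-(n+1+\alpha)/p}\,\|g\|_{p,\alpha},\qquad g\in A^p_\alpha.
\end{equation}

For $R>0$ define
$$Q_Ru(z)=\int_{D(z,R)}\frac{u(w)\,dv_\beta(w)}{(1-\langle z,w\rangle)^{n+1+\beta}},\qquad
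m_R=v_\beta(D(0,R)).$$

\begin{lemma}\label{trunc}
The operators $Q_R$ have the following properties.
\begin{itemize}
\item[(a)] $Q_Rh=m_Rh$ for every holomorphic function $h$ on $\Bn$.
\item[(b)] The norm of $P_\beta-Q_R$ on $L^q_\beta$ tends to $0$ as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cov}, \eqref{mob}, and the mean value property on spheres about $0$,
$$Q_Rh(z)=\int_{D(0,R)}\frac{h(\varphi_z(w))}{(1-\langle w,z\rangle)^{n+1+\beta}}\,dv_\beta(w)=m_Rh(z).$$
This is (a).

For (b), fix $\eps>0$ smaller than both $(\beta+1)/q$ and $(\beta+1)/q'$. If $w\notin D(z,R)$, then
$\rho(\varphi_z(w))\le1-\tanh^2R$. So the kernel of $P_\beta-Q_R$ with respect to $v_\beta$ has modulus at
most $(1-\tanh^2R)^\eps L(z,w)$, where
$$L(z,w)=\frac{\rho(\varphi_z(w))^{-\eps}}{|1-\langle z,w\rangle|^{n+1+\beta}}
=\frac{\rho(z)^{-\eps}\rho(w)^{-\eps}}{|1-\langle z,w\rangle|^{n+1+\beta-2\eps}}.$$
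If $x$ is $(\beta+1)/q$ or $(\beta+1)/q'$, then \eqref{FR} applies with $t=\beta-\eps-x$ and $s=x-\eps$, and
gives
$$\int_{\Bn}L(z,w)\rho(w)^{-x}\,dv_\beta(w)\lesssim\rho(z)^{-x}.$$
Since $L$ is symmetric, these two inequalities are the hypotheses of Schur's test
\cite[Theorem 2.9]{ZhuBn} for the test function $\rho^{-(\beta+1)/(qq')}$. Thus $L$, which does not depend on
$R$, is the kernel of a bounded operator on $L^q_\beta$, and (b) follows.
\end{proof}

The next inequality replaces $I-P_\beta$ by a local operator.

\begin{proposition}\label{key}
There is a radius $R=R(n,q,\beta)$ such that
$$\|u-P_\beta u\|_{q,\beta}\le2\,\|m_Ru-Q_Ru\|_{q,\beta},\qquad u\in L^q_\beta.$$
\end{proposition}

\begin{proof}
Since $m_R\to1$, Lemma \ref{trunc}(b) gives an $R$ with $m_R-\|P_\beta-Q_R\|\ge1/2$. Put
$u_0=u-P_\beta u$. The operator $m_RI-Q_R$ annihilates $P_\beta u$ by Lemma \ref{trunc}(a), and
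$P_\beta u_0=0$. Hence
$$m_Ru-Q_Ru=m_Ru_0-Q_Ru_0=m_Ru_0+(P_\beta-Q_R)u_0,$$
and the right side has norm at least $\frac12\|u_0\|_{q,\beta}$.
\end{proof}

\section{Weighted BMO and VMO spaces}

We recall the spaces of \cite{PZZ}. Let $f\in L^q_{loc}(\Bn)$, $r>0$, and $\gamma,\sigma\in\mathbb R$. Let
$\mu_z$ be the probability measure on $D(z,r)$ proportional to $\rho^\sigma dv$, and set
$$MO_{q,r}(f)(z)=\Big\|f-\int f\,d\mu_z\Big\|_{L^q(\mu_z)}.$$
Then $f\in BMO^q_\gamma$ means that
$$\|f\|_{BMO^q_\gamma}=\sup_{z\in\Bn}\rho(z)^\gamma MO_{q,r}(f)(z)<\infty,$$
and $f\in VMO^q_\gamma$ means that, in addition, $\rho(z)^\gamma MO_{q,r}(f)(z)\to0$ as $|z|\to1$.

It is convenient to use the M\"obius invariant quantity
$$M_rf(z)=\min_{c\in\C}\|f-c\|_{D(z,r)},\qquad\text{where }\ \|u\|_E=\Big(\int_E|u|^q\,d\tau\Big)^{1/q}.$$
By \eqref{near}, $\mu_z$ is comparable to $\tau$ on $D(z,r)$. In $L^q(\mu_z)$, the distance from $f$ to its
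mean is at most twice its distance to any constant. Therefore $MO_{q,r}(f)\asymp M_rf$, whatever $\sigma$ is.
The next lemma shows that the two spaces do not depend on $r$ either, since $D(z,s)$ tends to the boundary
with $z$.

\begin{lemma}\label{radius}
For all $r,s>0$ and $\gamma\in\mathbb R$,
$$\rho(z)^\gamma M_sf(z)\lesssim\sup_{w\in D(z,s)}\rho(w)^\gamma M_rf(w).$$
\end{lemma}

\begin{proof}
By \eqref{near} we may take $\gamma=0$, and replacing $f$ by $f\circ\varphi_z$ we may take $z=0$. Call the
supremum $S$. Fix a finite cover of $D(0,s)$ by balls $D_j=D(a_j,r)$ with $a_j\in D(0,s)$, and choose
constants $c_j$ with $\|f-c_j\|_{D_j}\le S$. If $D_i$ meets $D_j$, then
$$|c_i-c_j|\le2S\,\tau(D_i\cap D_j)^{-1/q}\lesssim S.$$
As $D(0,s)$ is connected, every $D_j$ is joined to $D_1$ by a chain of such overlaps. Hence
$|c_j-c_1|\lesssim S$ for all $j$, and $M_sf(0)\le\sum_j\|f-c_1\|_{D_j}\lesssim S$.
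\end{proof}

\section{Bounded Hankel operators}

In this section and the next, $1<p\le q<\infty$, $\alpha,\beta>-1$, $f\in L^q_\beta$, and
$$\gamma=\frac{n+1+\beta}{q}-\frac{n+1+\alpha}{p}.$$

\begin{theorem}[Pau, Zhao, and Zhu]\label{bounded}
The condition $f\in BMO^q_\gamma$ is necessary and sufficient for both $H^\beta_f$ and $H^\beta_{\bar f}$ to
be bounded from $A^p_\alpha$ to $L^q_\beta$. Moreover,
$$\|H^\beta_f\|+\|H^\beta_{\bar f}\|\asymp\|f\|_{BMO^q_\gamma}.$$
\end{theorem}

Each direction comes from one proposition. For necessity we test on
$$k_z(w)=\frac{\rho(z)^{a}}{(1-\langle w,z\rangle)^{2a}},\qquad a=\frac{n+1+\alpha}{p}.$$
This function belongs to $H^\infty$ and has no zeros, and $\|k_z\|_{p,\alpha}=1$ by \eqref{cov}.

\begin{proposition}\label{lower}
For each $r>0$,
$$\rho(z)^\gamma M_rf(z)\lesssim\|H^\beta_fk_z\|_{q,\beta}+\|H^\beta_{\bar f}k_z\|_{q,\beta},\qquad z\in\Bn.$$
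\end{proposition}

\begin{proof}
We may assume that $f$ is real, because $M_rf\le M_r(\re f)+M_r(\im f)$ and $H^\beta_f$ is linear in $f$. The
function $h=P_\beta(fk_z)/k_z$ is holomorphic on $\Bn$, and $H^\beta_fk_z=(f-h)k_z$. On $D=D(z,r)$ we have
$|k_z|^q\,dv_\beta\asymp\rho(z)^{\gamma q}\,d\tau$ by \eqref{near}. Thus
\begin{equation}\label{test}
\rho(z)^\gamma\|f-h\|_D\lesssim\|H^\beta_fk_z\|_{q,\beta}.
\end{equation}

The map $\psi(w)=\varphi_z(w\tanh r)$ takes $\Bn$ onto $D$, and the invariance of $\tau$ gives
$\|u\|_D\asymp\|u\circ\psi\|_{q,0}$ for all $u$. The function $G=h\circ\psi$ is in $H^\infty$, so
$P_0(G-\overline G)=G-\overline{G(0)}$. Since $P_0$ is bounded on $L^q_0$ and $f$ is real, it follows that
$$\big\|h-\overline{h(z)}\big\|_D\lesssim\|\im h\|_D\le\|f-h\|_D.$$
Hence $M_rf(z)\le\|f-\overline{h(z)}\|_D\lesssim\|f-h\|_D$, and \eqref{test} finishes the proof.
\end{proof}

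For sufficiency, let $R$ be the radius of Proposition \ref{key}.

\begin{proposition}\label{upper}
For every $g\in H^\infty$,
$$\|H^\beta_fg\|_{q,\beta}\lesssim\|g\,M_{2R}f\|_{q,\beta}.$$
\end{proposition}

\begin{proof}
By \eqref{near} and H\"older's inequality, every $u\in L^q_\beta$ satisfies
\begin{equation}\label{local}
|Q_Ru(z)|^q\lesssim\int_{D(z,R)}|u|^q\,d\tau,\qquad z\in\Bn.
\end{equation}
Since $m_Rg=Q_Rg$, the value of $m_Rfg-Q_R(fg)$ at $z$ is $Q_R\big[(f(z)-f)g\big](z)$. So Proposition
\ref{key}, with $u=fg$, and \eqref{local} give
$$\|H^\beta_fg\|_{q,\beta}^q\lesssim\int_{\Bn}\int_{D(z,R)}|f(z)-f(w)|^q\,|g(w)|^q\,d\tau(w)\,dv_\beta(z).$$
Into this we insert the bound
$$|g(w)|^q=m_R^{-q}|Q_Rg(w)|^q\lesssim\int_{D(w,R)}|g(\zeta)|^q\,d\tau(\zeta).$$
In the resulting triple integral both $z$ and $w$ lie in $D(\zeta,2R)$, so that
$d\tau(\zeta)\,dv_\beta(z)\asymp dv_\beta(\zeta)\,d\tau(z)$ by \eqref{near}. By Tonelli's theorem,
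$\|H^\beta_fg\|_{q,\beta}^q$ is at most a constant times
$$\int_{\Bn}|g(\zeta)|^q\left[\iint_{D(\zeta,2R)^2}|f(z)-f(w)|^q\,d\tau(z)\,d\tau(w)\right]dv_\beta(\zeta).$$
As $|f(z)-f(w)|\le|f(z)-c|+|f(w)-c|$ for every constant $c$, the bracket is at most
$2^q\,\tau(D(0,2R))\,M_{2R}f(\zeta)^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
If both operators are bounded, Proposition \ref{lower} gives
$\|f\|_{BMO^q_\gamma}\lesssim\|H^\beta_f\|+\|H^\beta_{\bar f}\|$.

Conversely, let $f\in BMO^q_\gamma$ and put $W=\rho^\gamma M_{2R}f$. Then
$W\lesssim\|f\|_{BMO^q_\gamma}$ by Lemma \ref{radius}. Since $q\ge p$ and $\beta-a(q-p)=\gamma q+\alpha$, the
bound \eqref{growth} gives
$$|g|^q\rho^\beta\le\|g\|_{p,\alpha}^{q-p}\,|g|^p\rho^{\gamma q+\alpha}.$$
Proposition \ref{upper} therefore yields
\begin{equation}\label{main}
\|H^\beta_fg\|_{q,\beta}^q\lesssim\|g\|_{p,\alpha}^{q-p}\int_{\Bn}W^q\,|g|^p\,dv_\alpha,\qquad g\in H^\infty.
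\end{equation}
Thus $\|H^\beta_f\|\lesssim\|f\|_{BMO^q_\gamma}$. The same holds for $H^\beta_{\bar f}$, because
$M_{2R}\bar f=M_{2R}f$.
\end{proof}

\section{Compact Hankel operators}

The estimates already proved also decide compactness.

\begin{theorem}[Pau, Zhao, and Zhu]\label{compact}
The condition $f\in VMO^q_\gamma$ is necessary and sufficient for both $H^\beta_f$ and $H^\beta_{\bar f}$ to
be compact from $A^p_\alpha$ to $L^q_\beta$.
\end{theorem}

\begin{proof}
As $|z|\to1$, the unit vectors $k_z$ tend to $0$ pointwise, and hence weakly in the reflexive space
$A^p_\alpha$. If both operators are compact, the right side in Proposition \ref{lower} is therefore bounded
and tends to $0$. So $f\in VMO^q_\gamma$.

Conversely, let $f\in VMO^q_\gamma$. By Lemma \ref{radius}, $W=\rho^\gamma M_{2R}f$ is bounded and tends to
$0$ at the boundary. By continuity, \eqref{main} holds for all $g\in A^p_\alpha$. Take a sequence $\{g_j\}$ in
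the unit ball of $A^p_\alpha$. By \eqref{growth}, Montel's theorem, and Fatou's lemma, we may pass to a
subsequence that converges uniformly on compact sets to some $g$ with $\|g\|_{p,\alpha}\le1$. Apply
\eqref{main} to $g_j-g$ and split the integral at $|z|=t<1$. The part over $|z|\le t$ tends to $0$, so
$$\limsup_{j\to\infty}\|H^\beta_fg_j-H^\beta_fg\|_{q,\beta}\lesssim\sup_{|z|>t}W(z),$$
with a constant independent of $t$. Letting $t\to1$ shows that $H^\beta_fg_j\to H^\beta_fg$. Hence
$H^\beta_f$ is compact, and so is $H^\beta_{\bar f}$ by the same argument.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} S. Axler, \emph{The Bergman space, the Bloch space, and commutators of multiplication
operators}, Duke Math. J. 53 (1986), 315--332.

\bibitem{BBCZ} D. B\'ekoll\'e, C. Berger, L. Coburn, and K. Zhu, \emph{BMO in the Bergman metric on bounded
symmetric domains}, J. Funct. Anal. 93 (1990), 310--350.

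\bibitem{CR} R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions
in $L^p$}, Ast\'erisque 77 (1980), 11--66.

\bibitem{Hag} R. Hagger, \emph{The essential spectrum of Toeplitz operators on the unit ball},
arXiv:1705.04553.

\bibitem{HaV} R. Hagger and J. Virtanen, \emph{Compact Hankel operators with bounded symbols},
arXiv:1906.09901.

\bibitem{HLW} B. Hu, J. Li, and N. Wagner, \emph{Boundedness and compactness of Bergman projection
commutators in two-weight setting}, arXiv:2504.11312.

\bibitem{HL} Z. Hu and J. Lu, \emph{Hankel operators on Bergman spaces with regular weights}, J. Geom. Anal.
29 (2019), 3494--3519.

\bibitem{HuV} Z. Hu and J. Virtanen, \emph{IDA and Hankel operators on Fock spaces}, arXiv:2111.04821.

\bibitem{J} S. Janson, \emph{Hankel operators between weighted Bergman spaces}, Ark. Mat. 26 (1988),
205--219.

\bibitem{Li} H. Li, \emph{Hankel operators on the Bergman spaces of strongly pseudoconvex domains}, Integral
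Equations Operator Theory 19 (1994), 458--476.

\bibitem{Lue} D. Luecking, \emph{Characterizations of certain classes of Hankel operators on the Bergman
spaces of the unit disk}, J. Funct. Anal. 110 (1992), 247--271.

\bibitem{PZZ} J. Pau, R. Zhao, and K. Zhu, \emph{Weighted BMO and Hankel operators between Bergman spaces},
Indiana Univ. Math. J. 65 (2016), 1639--1673; arXiv:1501.05845.

\bibitem{PPR} J. \'A. Pel\'aez, A. Per\"al\"a, and J. R\"atty\"a, \emph{Hankel operators induced by radial
Bekoll\'e--Bonami weights on Bergman spaces}, arXiv:1806.09854.

\bibitem{Sua} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\Bn)$},
Indiana Univ. Math. J. 56 (2007), 2185--2232.

\bibitem{Wall} R. Wallst\'en, \emph{Hankel operators between weighted Bergman spaces in the ball}, Ark. Mat.
28 (1990), 183--192.

\bibitem{Zhu-VMO} K. Zhu, \emph{VMO, ESV, and Toeplitz operators on the Bergman space}, Trans. Amer. Math.
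Soc. 302 (1987), 617--646.

\bibitem{Zhu-Pac} K. Zhu, \emph{BMO and Hankel operators on Bergman spaces}, Pacific J. Math. 155 (1992),
377--395.

\bibitem{ZhuBn} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Graduate Texts in
Mathematics 226, Springer, New York, 2005.

\end{thebibliography}

\end{document}
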